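\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ld}{\mathcal{L}^d}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of compactness in $GSBV^p$]{A short proof of compactness in $GSBV^p$ without a priori bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{variational fracture, free discontinuity problems, compactness, smooth truncations}
\subjclass[2020]{49J45, 49Q20, 74R10}

\begin{abstract}
We give a short proof of Friedrich's compactness theorem in $GSBV^p$, covering vector-valued functions, varying boundary data, and surface densities which depend on the crack opening. The modified sequence is obtained by composition with smooth maps which act as translations near finitely many distant points of the target space. Besides Ambrosio's classical theorem, only the chain rule and the Sobolev inequality in $BV$ are used. As a by-product, the modifications create no new cracks.
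\end{abstract}

\maketitle

\section{Introduction}

In the theory of {\sc Griffith} \cite{Griffith}, and in its variational form due to {\sc Francfort and Marigo} \cite{FM}, a body breaks when the release of elastic energy pays for the new crack. One is thus led to minimize, under Dirichlet conditions, free discontinuity functionals
\begin{equation}\label{eq:energy}
E(u)=\int_\Omega f(x,\nabla u)\,dx+\int_{J_u}g(x,[u],\nu_u)\,d\Hd ,
\end{equation}
where $u\colon\Omega\subset\R^d\to\R^m$ is the deformation, $J_u$ the crack, $\nu_u$ its normal, and $[u]$ its opening. The theorem of {\sc Ambrosio} \cite{Ambrosio} provides compactness in $GSBV^p$ for sequences $(u_k)_k$ of bounded energy, as long as $\int_\Omega\psi(|u_k|)\,dx$ stays bounded for some $\psi$ diverging at infinity. The energy gives no such bound, since a fragment cut off by the crack can be moved arbitrarily far at bounded cost.

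{\sc Friedrich} \cite[Theorem 3.1]{Friedrich} showed that the bound is not needed if one may modify the sequence. Along a subsequence there are functions $y_k$ which converge in measure and have the same boundary data as $u_k$, almost no more energy, and the same gradient outside a small set. His proof builds on \cite{FriedrichSolombrino}. It starts from a piecewise Poincar\'e inequality and merges the components of a Caccioppoli partition until the associated translations are well separated. This gives bounded modifications with an energy error $\theta$. The bound degenerates as $\theta\to0$, and a second argument is needed, which passes to the limit in the partitions and matches the translations for different $\theta$. The strategy was carried over to degenerate cohesive energies by {\sc Dal Maso and Toader} \cite{DalMasoToader} and {\sc Donati} \cite{Donati}. For related results in linearized elasticity, see \cite{AlmiTasso,CC1,CC2}.

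A more direct route was found by {\sc Feldman and Stinson} \cite{FeldmanStinson}. They apply the concentration-compactness principle of {\sc Lions} \cite{Lions} to a function on the target space built from perimeters of level sets and from traces. The resulting bubbles are turned into a Caccioppoli partition by the coarea formula, a separate lemma shows that the vanishing part has small volume, and a double limit concludes the proof. Their theorem is stated for a fixed boundary datum and does not include the energy estimate for general densities; they point out that such densities can be treated, and refer to \cite{Friedrich} for the details.

The purpose of this paper is to prove Friedrich's theorem in its full generality by a shorter argument, see Theorem \ref{th:main}. The idea is to leave the domain uncut and to work only in the target. For zero boundary data we set
\begin{equation}\label{eq:idea}
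y_k=\Phi_k(u_k),\qquad \Phi_k(t)=\sum_{a\in A_k}\eta\Big(\frac{t-a}{R_k}\Big)(t-a),
\end{equation}
where $\eta$ is a fixed cut-off function and $A_k\subset\R^m$ is a finite set of mutually distant \emph{centers}, one of which is the origin. The radius $R_k$ is chosen by the pigeonhole principle, so that the energy almost does not increase (Lemma \ref{lem:truncation}). The centers are chosen by the Sobolev inequality, so that $\dist(u_k,A_k)$ is bounded in measure (Lemma \ref{lem:centers}). Since
\[
|y_k|\le\dist(u_k,A_k),
\]
\emph{whatever the value of} $R_k$, a single application of Ambrosio's theorem then finishes the proof. This pointwise inequality replaces the double limits of the earlier proofs. We need neither sets of finite perimeter, nor the coarea formula, nor the concentration-compactness principle. Moreover, composition with a smooth map creates no jumps, so that $J_{y_k}\subset J_{u_k}$ up to a null set.

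The ingredients have clear precedents. Smooth truncations around the single center $0$, with the level selected by averaging, are used by {\sc Braides, Defranceschi, and Vitali} \cite[Lemma 3.5]{BDV} and by {\sc Cagnetti, Dal Maso, Scardia, and Zeppieri} \cite[Lemma 4.1]{CDSZ}. As observed in \cite{Friedrich}, they do not suffice here because they flatten the escaping fragments; this is what the additional centers repair. The use of widely separated scales to exploit the monotonicity of $g$ comes from \cite{Friedrich}, and the viewpoint of concentration in the target from \cite{FeldmanStinson}. Summing Sobolev inequalities over a lattice is the device by which vanishing is excluded in \cite{Lions}; we place the lattice in the target, where it substitutes for the isoperimetric estimates of \cite{FeldmanStinson,Friedrich}. Grouping sequences which stay at bounded distance is also standard, see, e.g., \cite{CC2}.

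Section \ref{sec:prelim} lists the classical facts that we use. The theorem is stated and proved in Section \ref{sec:compactness}, and two consequences are recorded in Section \ref{sec:applications}.

\section{Notation and preliminaries}\label{sec:prelim}

\textbf{Basic notation:} We write $\Ld$ for the Lebesgue measure, $\Hd$ for the $(d-1)$-dimensional Hausdorff measure, $B_r(a)$ for open balls in $\R^m$, and $\chi_F$ for the indicator function of a set $F$. A set $A\subset\R^m$ is \emph{$D$-separated} if $|a-a'|\ge D$ for all distinct $a,a'\in A$. Throughout, $1<p<\infty$ and $\Omega\subset\R^d$ is open and bounded.

\textbf{$BV$ functions:} Our references are \cite[Chapters 3 and 4]{AFP} and \cite[Section 2]{DFT}. The space $GSBV^p(\Omega;\R^m)$ consists of those $w\in GSBV(\Omega;\R^m)$ for which $\nabla w\in L^p$ and $\Hd(J_w)<\infty$, and $SBV^p$ is defined likewise. The one-sided approximate limits on $J_w$ are $w^\pm$, and $[w]=w^+-w^-$. For $M>0$ we put
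\[
GSBV^p_M(\Omega;\R^m)=\big\{w\in GSBV^p(\Omega;\R^m):\ \|\nabla w\|^p_{L^p(\Omega)}+\Hd(J_w)\le M\big\}.
\]
Statements about jump sets and traces are understood up to $\Hd$-null sets. We use the following standard facts.
\begin{itemize}
\item[(P1)] $GSBV^p(\Omega;\R^m)$ is a vector space containing $W^{1,p}(\Omega;\R^m)$. Adding a $W^{1,p}$ function to $w$ changes neither $J_w$, nor $\nu_w$, nor $[w]$.
\item[(P2)] (Chain rule) If $w\in GSBV^p(\Omega;\R^m)$ and $\Phi\in C^1_c(\R^m;\R^n)$, then $v=\Phi(w)$ lies in $SBV^p(\Omega;\R^n)\cap L^\infty(\Omega;\R^n)$, with $\nabla v=\nabla\Phi(w)\nabla w$ a.e.\ and $J_v\subset J_w$. On $J_v$ we may take $\nu_v=\nu_w$, and then $v^\pm=\Phi(w^\pm)$.
\item[(P3)] (Sobolev inequality, \cite[Corollary 3.49]{AFP}) If $\Omega$ is a Lipschitz domain, there is $C=C(\Omega)$ such that every $v\in SBV(\Omega)$ satisfies
\[
\|v\|_{L^{(d+1)/d}(\Omega)}\le C\Big(\int_\Omega\big(|v|+|\nabla v|\big)\,dx+\int_{J_v}|[v]|\,d\Hd\Big).
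\]
\end{itemize}
Finally, we recall the classical result of {\sc Ambrosio} \cite{Ambrosio}.

\begin{theorem}\label{th:ambrosio}
Let $(y_k)_k\subset GSBV^p_M(\Omega;\R^m)$ for some $M>0$. Assume that $\sup_k\int_\Omega\psi(|y_k|)\,dx<\infty$ for a continuous nondecreasing $\psi\colon[0,\infty)\to[0,\infty)$ with $\psi(t)\to\infty$ as $t\to\infty$. Then, along a subsequence, $y_k$ converges in measure to some $u\in GSBV^p(\Omega;\R^m)$, $\nabla y_k\rightharpoonup\nabla u$ weakly in $L^p$, and $\Hd(J_u)\le\liminf_k\Hd(J_{y_k})$.
\end{theorem}

\section{Compactness in $GSBV^p$}\label{sec:compactness}

\subsection{Statement of the theorem}

Fix constants $0<c_1\le c_2$, $c_3\ge1$, and $0<c_4<c_5$. As in \cite{Friedrich}, we consider densities $f\colon\Omega\times\R^{m\times d}\to[0,\infty)$ and $g\colon\Omega\times(\R^m\setminus\{0\})\times\mathbb S^{d-1}\to[0,\infty)$ such that, for all values of the arguments,
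\begin{itemize}
\item[($f1$)] $f$ is a Borel function,
\item[($f2$)] $c_1|\xi|^p\le f(x,\xi)\le c_2(1+|\xi|^p)$,
\item[($g1$)] $g$ is a Borel function,
\item[($g2$)] $g(x,\zeta_1,\nu)\le g(x,\zeta_2,\nu)$ whenever $c_3|\zeta_1|\le|\zeta_2|$,
\item[($g3$)] $c_4\le g(x,\zeta,\nu)\le c_5$,
\item[($g4$)] $g(x,\zeta,\nu)=g(x,-\zeta,-\nu)$.
\end{itemize}
The class $\mathcal E_\Omega$ consists of the functionals \eqref{eq:energy} with such densities, defined on $GSBV^p(\Omega;\R^m)$ and extended by $+\infty$ to all other measurable functions.

\begin{theorem}[Compactness in $GSBV^p$]\label{th:main}
Let $\Omega\subset\Omega'\subset\R^d$ be bounded Lipschitz domains and $(E_k)_k\subset\mathcal E_{\Omega'}$. Let $h_k,h\in W^{1,p}(\Omega';\R^m)$ be such that $h_k\to h$ in $L^p(\Omega';\R^m)$ and $(|\nabla h_k|^p)_k$ is equi-integrable. Let $u_k\in GSBV^p(\Omega';\R^m)$ satisfy $u_k=h_k$ on $\Omega'\setminus\overline\Omega$ and $\sup_kE_k(u_k)<\infty$.

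Then, after passing to a subsequence and relabeling, there are $y_k\in GSBV^p(\Omega';\R^m)$ with
\begin{equation}\label{eq:main1}
y_k=h_k\ \text{ on }\Omega'\setminus\overline\Omega,\qquad E_k(y_k)\le E_k(u_k)+\tfrac1k,\qquad \Ld(\{\nabla y_k\ne\nabla u_k\})\le\tfrac1k,
\end{equation}
and there is $u\in GSBV^p(\Omega';\R^m)$ with $u=h$ on $\Omega'\setminus\overline\Omega$ such that
\begin{equation}\label{eq:main2}
\begin{aligned}
(i)&\ \ y_k\to u\ \text{ in measure on }\Omega',\\
(ii)&\ \ \nabla y_k\rightharpoonup\nabla u\ \text{ and }\ \nabla u_k\rightharpoonup\nabla u\ \text{ weakly in }L^p(\Omega';\R^{m\times d}),\\
(iii)&\ \ \Hd(J_u)\le\liminf_{k\to\infty}\Hd(J_{y_k})\le\liminf_{k\to\infty}\Hd(J_{u_k}).
\end{aligned}
\end{equation}
In addition, $J_{y_k}\subset J_{u_k}$, and $E(y_k)\le E(u_k)+\frac1k$ for every $E\in\mathcal E_{\Omega'}$.
\end{theorem}

Without its last sentence, this is \cite[Theorem 3.1]{Friedrich}. We construct the modifications for given centers in Section \ref{sec:truncation}, find the centers in Section \ref{sec:centers}, and combine the two in Section \ref{sec:proof}.

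\subsection{Truncation around several centers}\label{sec:truncation}

Set $\Lambda=2c_3+1\ge3$.

\begin{lemma}[Truncated configurations]\label{lem:truncation}
Let $h\in W^{1,p}(\Omega;\R^m)$, $w\in GSBV^p_M(\Omega;\R^m)$, and $u=h+w$. Let $k\in\N$, let $A\subset\R^m$ be finite, nonempty, and $2\Lambda^{2k}$-separated, and put $Z=\{\dist(w,A)>k\}$. Then there is $y\in GSBV^p(\Omega;\R^m)$ such that $y-h$ is bounded, $J_y\subset J_u$, and
\begin{equation}\label{eq:truncation}
\begin{aligned}
(i)&\ \ |y-h|\le\dist(w,A)\ \text{ a.e.\ in }\Omega,\\
(ii)&\ \ u-y\in A\ \text{ and }\ \nabla y=\nabla u\ \text{ a.e.\ in }\Omega\setminus Z,\\
(iii)&\ \ E(y)\le E(u)+C\frac Mk+C\int_Z(1+|\nabla h|^p)\,dx\ \text{ for all }E\in\mathcal E_\Omega,
\end{aligned}
\end{equation}
where $C$ depends only on $m$, $p$, $c_2$, and $c_5$.
\end{lemma}

\begin{proof}
\emph{Step 1 (Choice of the radius).} Write $\rho=\dist(\cdot,A)$. For $i=k,\dots,2k-1$ let
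\[
S_i=\{t\in\R^m:\ \Lambda^i\le\rho(t)<\Lambda^{i+1}\},\qquad \Gamma_i=\{x\in J_w:\ w^+(x)\in S_i\text{ or }w^-(x)\in S_i\}.
\]
The $k$ shells $S_i$ are disjoint, so each point of $J_w$ lies in at most two of the sets $\Gamma_i$. Hence there is an index $i$ such that $S=S_i$ and $\Gamma=\Gamma_i$ satisfy
\begin{equation}\label{eq:shell}
\int_{\{w\in S\}}|\nabla w|^p\,dx+\Hd(\Gamma)\le\frac{2M}k .
\end{equation}
Put $R=\Lambda^i>k$. The set $A$ is $2\Lambda R$-separated. Thus the balls $B_{\Lambda R}(a)$, $a\in A$, are disjoint, $\rho(t)=|t-a|$ on $B_{\Lambda R}(a)$, and $S$ is the union of the annuli $B_{\Lambda R}(a)\setminus B_R(a)$.

\emph{Step 2 (Definition of $y$).} Fix $\eta\in C^1_c(B_2(0);[0,1])$ with $\eta=1$ on $B_1(0)$, and define
\[
\Phi(t)=\sum_{a\in A}\eta\Big(\frac{t-a}R\Big)(t-a),\qquad y=h+\Phi(w).
\]
The summands are supported in the disjoint balls $B_{2R}(a)$. Therefore $\Phi\in C^1_c(\R^m;\R^m)$, $|\Phi|\le\rho$, and, by scaling, $|\nabla\Phi|\le L$ with $L$ depending only on $\eta$. Outside $S$ there are just two regimes:
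\begin{equation}\label{eq:regimes}
\Phi(t)=t-a\ \text{ on }B_R(a),\ a\in A,\qquad\quad \Phi=0\ \text{ and }\ \nabla\Phi=0\ \text{ on }\{\rho\ge\Lambda R\}.
\end{equation}
By (P1) and (P2), $y\in GSBV^p(\Omega;\R^m)$, $y-h$ is bounded, $J_y\subset J_u=J_w$, and $\nabla y=\nabla h+\nabla\Phi(w)\nabla w$. Property (i) follows from $|\Phi|\le\rho$. By \eqref{eq:regimes} we have $u-y\in A$ and $\nabla y=\nabla u$ a.e.\ on $\{\rho(w)<R\}$. This set contains $\Omega\setminus Z$, which gives (ii).

\emph{Step 3 (Energy estimate).} Let $E\in\mathcal E_\Omega$ have densities $f$ and $g$. We have just seen that $\nabla y=\nabla u$ on $\{\rho(w)<R\}$. On the complement, which is contained in $Z$, \eqref{eq:regimes} gives $|\nabla y|\le|\nabla h|+L|\nabla w|\chi_{\{w\in S\}}$. By ($f2$),
\begin{equation}\label{eq:bulk}
\int_\Omega f(x,\nabla y)\,dx\le\int_\Omega f(x,\nabla u)\,dx+C\int_Z(1+|\nabla h|^p)\,dx+C\int_{\{w\in S\}}|\nabla w|^p\,dx .
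\end{equation}

Next, consider $x\in J_y\setminus\Gamma$, with $\nu_y=\nu_u=\nu_w$. The traces $s=w^+(x)$ and $t=w^-(x)$ lie outside $S$, and
\[
[u](x)=s-t,\qquad [y](x)=\Phi(s)-\Phi(t)\ne0 .
\]
By \eqref{eq:regimes}, one of them, say $s$, belongs to a ball $B_R(a)$ with $a\in A$. If also $t\in B_R(a)$, then $[y](x)=[u](x)$. Otherwise $|t-a|\ge\Lambda R$, because $t\notin S$. Since $|\Phi|\le R$ outside $S$, in this case
\[
c_3|[y](x)|\le2c_3R=(\Lambda-1)R\le|s-t|=|[u](x)| .
\]
In view of ($g2$), both cases give $g(x,[y],\nu_y)\le g(x,[u],\nu_u)$. Using ($g3$) on $\Gamma$, we obtain
\begin{equation}\label{eq:surface}
\int_{J_y}g(x,[y],\nu_y)\,d\Hd\le\int_{J_u}g(x,[u],\nu_u)\,d\Hd+c_5\Hd(\Gamma).
\end{equation}
Now (iii) follows by adding \eqref{eq:bulk} and \eqref{eq:surface} and inserting \eqref{eq:shell}.
\end{proof}

\subsection{Choice of the centers}\label{sec:centers}

The next lemma says that a sequence of bounded energy stays, in measure, at bounded distance from finite sets which are as sparse as we like.

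\begin{lemma}[Separated centers]\label{lem:centers}
Let $\Omega$ be a bounded Lipschitz domain, $(w_k)_k\subset GSBV^p_M(\Omega;\R^m)$, and $(D_l)_l\subset(0,\infty)$. Then there are indices $k_1<k_2<\dots$ and finite $D_l$-separated sets $A_l\subset\R^m$ with $0\in A_l$ such that
\begin{equation}\label{eq:centers}
\lim_{t\to\infty}\ \sup_{l\in\N}\ \Ld\big(\{\dist(w_{k_l},A_l)>t\}\big)=0 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1 (Few cubes contain most values).} Let $Q=[0,1)^m$. We claim that for each $w\in GSBV^p_M(\Omega;\R^m)$ there are $z^1,z^2,\ldots\in\Z^m$ such that
\begin{equation}\label{eq:cubes}
\Ld\Big(\Big\{w\notin\bigcup\nolimits_{j=1}^n(z^j+Q)\Big\}\Big)\le Cn^{-1/(d+1)}\qquad\text{for all }n\in\N .
\end{equation}
In this proof, $C$ denotes constants depending only on $\Omega$, $m$, and $M$.

Fix $\varphi\in C^1_c(\R^m;[0,1])$ with $\varphi=1$ on $Q$. For $z\in\Z^m$ put $\mu_z=\Ld(\{w\in z+Q\})$. The function $\varphi(w-z)$ equals $1$ on a set of measure at least $\mu_z$, so (P2) and (P3) yield
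\begin{align*}
\mu_z^{d/(d+1)}\le{}& C\int_\Omega\big(\varphi(w-z)+|\nabla\varphi(w-z)|\,|\nabla w|\big)\,dx\\
&+C\int_{J_w}\big(\varphi(w^+-z)+\varphi(w^--z)\big)\,d\Hd .
\end{align*}
As $\varphi$ has compact support, $\sum_{z\in\Z^m}(\varphi+|\nabla\varphi|)(\cdot-z)$ is bounded on $\R^m$. Summing over $z$, we get
\begin{equation}\label{eq:sum}
\sum_{z\in\Z^m}\mu_z^{d/(d+1)}\le C\Big(\int_\Omega(1+|\nabla w|)\,dx+\Hd(J_w)\Big)\le C .
\end{equation}
Choose $z^1,z^2,\dots$ successively, each maximizing $\mu_z$ among the lattice points not yet chosen. This is possible since $\sum_z\mu_z=\Ld(\Omega)<\infty$. Every $z\notin\{z^1,\dots,z^n\}$ then satisfies $\mu_z\le\Ld(\Omega)/n$, and therefore
\[
\sum_{z\notin\{z^1,\dots,z^n\}}\mu_z\le\Big(\frac{\Ld(\Omega)}n\Big)^{1/(d+1)}\sum_{z\in\Z^m}\mu_z^{d/(d+1)} .
\]
Together with \eqref{eq:sum}, this proves \eqref{eq:cubes}.

\emph{Step 2 (One center for each cluster).} Let $(z_k^j)_{j\ge1}$ be the points given by Step 1 for $w_k$, and let $z^0_k=0$. Passing to a diagonal subsequence, we may assume that $\lim_k|z^i_k-z^j_k|$ exists in $[0,\infty]$ for all $i,j\ge0$. Finiteness of this limit defines an equivalence relation on $\{0,1,2,\dots\}$. Let $I$ be the set of the smallest elements of the equivalence classes, and note that $0\in I$. For distinct $i,j\in I$ we have $|z_k^i-z_k^j|\to\infty$. Hence we can pick $k_1<k_2<\dots$ such that
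\[
A_l=\{z^i_{k_l}:\ i\in I,\ i\le l\}
\]
is $D_l$-separated for every $l$.

Given $j$, let $i\in I$ be the smallest element of its class. For $l\ge j$ we have $\dist(z^j_{k_l},A_l)\le|z^j_{k_l}-z^i_{k_l}|$, and the right-hand side is bounded in $l$. Consequently,
\[
r_j=\sup_{l\in\N}\dist(z^j_{k_l},A_l)<\infty .
\]
Fix $n$, and let $t\ge\sqrt m+\max_{j\le n}r_j$. For every $l$, the cubes $z^j_{k_l}+Q$ with $j\le n$ are contained in $\{\dist(\cdot,A_l)\le t\}$. By \eqref{eq:cubes}, the supremum in \eqref{eq:centers} is thus at most $Cn^{-1/(d+1)}$. As $n$ is arbitrary, \eqref{eq:centers} follows.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{sec:proof}

We use the two lemmas on the domain $\Omega'$.

\begin{proof}[Proof of Theorem \ref{th:main}]
\emph{Step 1 (The modifications).} By equi-integrability, $(\nabla h_k)_k$ is bounded in $L^p$. In view of ($f2$), ($g3$), and (P1), the functions $w_k=u_k-h_k$ therefore lie in $GSBV^p_M(\Omega';\R^m)$ for some $M$. We apply Lemma \ref{lem:centers} with $D_l=2\Lambda^{2l}$ and relabel the resulting subsequence. Then $A_k$ is $2\Lambda^{2k}$-separated, and Lemma \ref{lem:truncation}, applied to $h_k$, $w_k$, $k$, and $A_k$, provides functions $y_k$ with $J_{y_k}\subset J_{u_k}$ and
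\begin{equation}\label{eq:pointwise}
|y_k-h_k|\le\dist(w_k,A_k).
\end{equation}
On $\Omega'\setminus\overline\Omega$ we have $w_k=0\in A_k$, and so $y_k=h_k$ there.

By \eqref{eq:centers}, the sets $Z_k=\{\dist(w_k,A_k)>k\}$ satisfy $\Ld(Z_k)\to0$. By equi-integrability, also $\int_{Z_k}|\nabla h_k|^p\,dx\to0$. Hence \eqref{eq:truncation}(ii),(iii) show that $\Ld(\{\nabla y_k\ne\nabla u_k\})\to0$ and that $E(y_k)\le E(u_k)+\delta_k$ for all $E\in\mathcal E_{\Omega'}$, where $\delta_k\to0$ does not depend on $E$. After passing to a further subsequence and relabeling, both errors are at most $1/k$. This proves \eqref{eq:main1} and the last sentence of the theorem. These properties persist under any later extraction.

\emph{Step 2 (Passage to the limit).} By \eqref{eq:pointwise}, \eqref{eq:centers}, and the boundedness of $(h_k)_k$ in $L^p$, we have $\sup_k\Ld(\{|y_k|>t\})\to0$ as $t\to\infty$. Choose $t_n\ge n$ for which this supremum is at most $2^{-n}$, and set
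\[
\psi(t)=\sum_{n=1}^\infty\min\big\{\max\{t-t_n,0\},1\big\}.
\]
Then $\psi$ is continuous, nondecreasing, and unbounded, and $\int_{\Omega'}\psi(|y_k|)\,dx\le\sum_n2^{-n}=1$. Moreover, $\|\nabla y_k\|_{L^p(\Omega')}$ and $\Hd(J_{y_k})$ are bounded, by \eqref{eq:main1}, ($f2$), and ($g3$).

Theorem \ref{th:ambrosio} now gives a subsequence and $u\in GSBV^p(\Omega';\R^m)$ such that \eqref{eq:main2}(i) and the first assertions in \eqref{eq:main2}(ii) and (iii) hold. The second inequality in (iii) follows from $J_{y_k}\subset J_{u_k}$. Since $y_k=h_k$ on $\Omega'\setminus\overline\Omega$ and $h_k\to h$, we have $u=h$ there. Finally, $\nabla u_k-\nabla y_k$ is bounded in $L^p$ and vanishes outside $Z_k$. Thus, for every $\phi\in L^{p'}(\Omega';\R^{m\times d})$, where $p'=p/(p-1)<\infty$,
\[
\Big|\int_{\Omega'}(\nabla u_k-\nabla y_k):\phi\,dx\Big|\le\|\nabla u_k-\nabla y_k\|_{L^p(\Omega')}\|\phi\|_{L^{p'}(Z_k)}\to0 .
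\]
Hence $\nabla u_k\rightharpoonup\nabla u$ weakly in $L^p$, and the proof is complete.
\end{proof}

\section{Existence and approximation for free discontinuity problems}\label{sec:applications}

The applications in \cite[Section 4]{Friedrich}, including those to $\Gamma$-convergence, draw on two results from Section 3 of that paper: the compactness theorem and an approximation by $L^p$ functions. The latter is the case of one center in Lemma \ref{lem:truncation}. We record it together with the existence theorem; the two statements are Theorem 4.1 and Corollary 3.4 of \cite{Friedrich}.

\begin{corollary}[Existence and approximation]
Let $\Omega\subset\Omega'$ be bounded Lipschitz domains, $E\in\mathcal E_{\Omega'}$, and $h\in W^{1,p}(\Omega';\R^m)$. Let $X$ be the set of all $u\in GSBV^p(\Omega';\R^m)$ with $u=h$ on $\Omega'\setminus\overline\Omega$.
\begin{itemize}
\item[(a)] If $E$ is lower semicontinuous with respect to convergence in measure, then it attains its minimum on $X$.
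\item[(b)] Every $u\in X$ is the limit in measure of functions $y_k\in X\cap L^p(\Omega';\R^m)$ satisfying $\limsup_kE(y_k)\le E(u)$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) The infimum is at most $E(h)<\infty$. Theorem \ref{th:main} turns a minimizing sequence into one which converges in measure to an element of $X$, and this limit is a minimizer.

(b) Apply Lemma \ref{lem:truncation} on $\Omega'$ with $w=u-h$ and $A=\{0\}$, for each $k\in\N$. The resulting functions $y_k$ lie in $X\cap L^p(\Omega';\R^m)$ and equal $u$ outside $\{|w|>k\}$. The measure of this set tends to zero, so $y_k\to u$ in measure, and \eqref{eq:truncation}(iii) gives the energy bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AlmiTasso}
{\sc S.~Almi, E.~Tasso}.
\emph{A new proof of compactness in $G(S)BD$}.
Adv. Calc. Var. \textbf{16} (2023), 637--650.

\bibitem{Ambrosio}
{\sc L.~Ambrosio}.
\emph{Existence theory for a new class of variational problems}.
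Arch. Ration. Mech. Anal. \textbf{111} (1990), 291--322.

\bibitem{AFP}
{\sc L.~Ambrosio, N.~Fusco, D.~Pallara}.
\emph{Functions of bounded variation and free discontinuity problems}.
Oxford University Press, Oxford, 2000.

\bibitem{BDV}
{\sc A.~Braides, A.~Defranceschi, E.~Vitali}.
\emph{Homogenization of free discontinuity problems}.
Arch. Ration. Mech. Anal. \textbf{135} (1996), 297--356.

\bibitem{CDSZ}
{\sc F.~Cagnetti, G.~Dal Maso, L.~Scardia, C.~I.~Zeppieri}.
\emph{$\Gamma$-convergence of free-discontinuity problems}.
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{36} (2019), 1035--1079.

\bibitem{CC1}
{\sc A.~Chambolle, V.~Crismale}.
\emph{Compactness and lower semicontinuity in $GSBD$}.
J. Eur. Math. Soc. \textbf{23} (2021), 701--719.

\bibitem{CC2}
{\sc A.~Chambolle, V.~Crismale}.
\emph{A general compactness theorem in $G(S)BD$}.
arXiv:2210.04355.

\bibitem{DFT}
{\sc G.~Dal Maso, G.~A.~Francfort, R.~Toader}.
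\emph{Quasistatic crack growth in nonlinear elasticity}.
Arch. Ration. Mech. Anal. \textbf{176} (2005), 165--225.

\bibitem{DalMasoToader}
{\sc G.~Dal Maso, R.~Toader}.
\emph{A new space of generalised functions with bounded variation motivated by fracture mechanics}.
NoDEA Nonlinear Differential Equations Appl. \textbf{29} (2022).

\bibitem{Donati}
{\sc D.~Donati}.
\emph{A new space of generalised vector-valued functions of bounded variation}.
arXiv:2310.11538.

\bibitem{FeldmanStinson}
{\sc W.~M.~Feldman, K.~Stinson}.
\emph{Compactness for $GSBV^p$ via concentration-compactness}.
arXiv:2501.16308.

\bibitem{FM}
{\sc G.~A.~Francfort, J.-J.~Marigo}.
\emph{Revisiting brittle fracture as an energy minimization problem}.
J. Mech. Phys. Solids \textbf{46} (1998), 1319--1342.

\bibitem{Friedrich}
{\sc M.~Friedrich}.
\emph{A compactness result in $GSBV^p$ and applications to $\Gamma$-convergence for free discontinuity problems}.
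Calc. Var. Partial Differential Equations \textbf{58} (2019), Art.~86. Statement numbers refer to arXiv:1807.03647.

\bibitem{FriedrichSolombrino}
{\sc M.~Friedrich, F.~Solombrino}.
\emph{Quasistatic crack growth in 2d-linearized elasticity}.
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{35} (2018), 27--64.

\bibitem{Griffith}
{\sc A.~A.~Griffith}.
\emph{The phenomena of rupture and flow in solids}.
Philos. Trans. Roy. Soc. London Ser. A \textbf{221} (1921), 163--198.

\bibitem{Lions}
{\sc P.-L.~Lions}.
\emph{The concentration-compactness principle in the calculus of variations. The locally compact case, parts 1 and 2}.
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 109--145 and 223--283.

\end{thebibliography}

\end{document}
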